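\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbA}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bmu}{\boldsymbol{\mu}}
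\newcommand{\cEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\oG}{\overline G}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\charac}{char}

\begin{document}
\title[Involutions and Quadratic Pairs in a Brauer Class]{Obstructions to Involutions and Quadratic Pairs in a Brauer Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We study the degrees in which a $2$--torsion Brauer class contains an Azumaya algebra with an involution or with a quadratic pair, and we prove the three conjectures of Auel, First and Williams on this problem. The worst possible behaviour already occurs over principal ideal domains, where the Knus--Parimala--Srinivas bound turns out to be sharp in every characteristic and every degree $2^n\geq 4$. In characteristic $2$ we find Brauer classes in which the weak obstruction to quadratic pairs survives every change of the involution and of the algebra, as long as the degree remains an odd multiple of the index.
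\bigskip

\section*{Introduction}
{%
\renewcommand{\thesubsection}{\Alph{subsection}}
Over a scheme, Azumaya algebras with symplectic involution describe the groups of type $C$, and Azumaya algebras with quadratic pair describe the classical groups of type $D$, see \cite{CF}. Gille, Neher and Ruether \cite{GNR} determined when a \emph{given} involution is part of a quadratic pair: it must be so locally, and a cohomology class, the weak obstruction, must vanish. When one wants to construct a group with prescribed Tits algebra, however, only the Brauer class is given. This leads to two questions about a $2$--torsion Brauer class.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{q1} In which degrees does the class contain an algebra with an involution of the first kind?
\item\label{q2} Can the type be prescribed? In particular, can a symplectic involution be traded for a quadratic pair in the same degree?
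\end{enumerate}

Over a field, every algebra in the class has an involution by Albert's theorem, and in even degree it has both a symplectic involution and a quadratic pair \cite[Ch.~I]{KMRT}. Saltman \cite{Sa} extended Albert's theorem to semilocal rings. Over any scheme, Knus, Parimala and Srinivas \cite{KPS} showed that an algebra $\cA$ of period $2$ is equivalent to an algebra with involution of degree $2\deg\cA$. Auel, First and Williams \cite[Introduction]{AFW}, who assume that $2$ is invertible, made the following conjectures.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{ca} For $n\geq 2$ there is an Azumaya algebra of degree $2^n$ and period $2$ such that $2^{n+1}$ divides the degree of every equivalent algebra with an involution of the first kind.
\item\label{cb} For $n\geq 1$ and $0\leq m\leq n$ there is an Azumaya algebra of degree $2^n$ and index $2^m$ with a symplectic involution and no orthogonal one.
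\item\label{cc} For $n\geq 2$ and $0\leq m\leq n$ there is an Azumaya algebra of degree $2^n$ and index $2^m$ with an orthogonal involution and no symplectic one.
\end{enumerate}
They proved \ref{ca} for $n=2$, using the topology of complex varieties, and \ref{cb} for $n=1$. The analogue of \ref{ca} for involutions of the second kind is due to First and Williams \cite{FW}.

We prove all three conjectures. For algebras whose degree equals their index we obtain statements about the entire Brauer class, and we obtain them in Krull dimension one. The first result concerns question \ref{q1}.

\begin{thm}\label{thm_A}
Let $k$ be any field and let $n\geq 2$. There exist a principal ideal domain $R\supset k$ and an Azumaya $R$--algebra $A$ of degree and index $2^n$ and of period $2$ with the following property. If $B$ is Brauer equivalent to $A$ and $B\cong B\op$ as $R$--algebras, then $2^{n+1}$ divides $\deg B$.
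\end{thm}

Next we turn to question \ref{q2}. When $2$ is invertible, a quadratic pair is the same as an orthogonal involution.

\begin{thm}\label{thm_B}
Let $k$ be a field with $\charac k\neq 2$. In each of the following cases there exist a principal ideal domain $R\supset k$ and an Azumaya $R$--algebra $A$ of degree and index $2^n$ with the stated properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{B1} For $n\geq 2$: $A$ has an orthogonal involution, and $2^{n+1}$ divides the degree of every equivalent algebra with a symplectic involution.
\item\label{B2} For $n\geq 1$: $A$ has a symplectic involution, and $2^{n+1}$ divides the degree of every equivalent algebra with an orthogonal involution.
\end{enumerate}
\end{thm}

In characteristic $2$ the involution of a quadratic pair is symplectic, so \ref{B1} has no counterpart. Over an affine base neither does \ref{B2}, because every symplectic involution then extends to a quadratic pair \cite[3.12, 4.5]{GNR}. It does have one over a non-affine base.

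\begin{thm}\label{thm_C}
Let $k$ be a field of characteristic $2$ and let $n\geq 1$. There exist a smooth quasi-projective $k$--variety $S$ and an Azumaya algebra $\cA$ over $S$ of degree and index $2^n$ with a symplectic involution, such that $2^{n+1}$ divides the degree of every equivalent algebra with a quadratic pair.
\end{thm}

By \cite[5.2]{GNR}, the weak obstruction is therefore non-zero for every locally quadratic involution on every algebra of this class whose degree is an odd multiple of $2^n$. For comparison, the example of a non-zero weak obstruction in characteristic $2$ in \cite[6.5]{GNR} is one involution in degree $2$, and its obstruction disappears in tensor products \cite[6.6]{GNR}.

\begin{cor}\label{cor_D}
Conjectures {\rm\ref{ca}}, {\rm\ref{cb}} and {\rm\ref{cc}} are true. Examples exist on smooth affine varieties over any field of characteristic not $2$, and for {\rm\ref{ca}} over any field.
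\end{cor}

The three theorems are optimal. Each of our classes contains an algebra of degree $2^{n+1}$ having both a symplectic involution and a quadratic pair. The condition $n\geq2$ in Theorems \ref{thm_A} and \ref{thm_B}\ref{B1} is forced by the canonical involution of a quaternion algebra. Finally, by Albert's theorem and its complements, the dimension of $R$ cannot be lowered.

Several ingredients are taken from elsewhere. As in \cite{AW} and \cite{AFW}, we start from Totaro's approximations of classifying spaces \cite{To}. Controlling twisted bundles on them by equivariant $K$--theory is the method of Merkurjev \cite{Me}. Our principal ideal domains are built in the spirit of Claborn \cite{Cl} and Heinzer--Roitman \cite{HR}. Lemma \ref{lem_parity} is an algebraic form of the classical evenness of the index of a twisted Dirac operator in dimension four.

\subsection*{Contents}
Section \ref{sec_prelim} fixes terminology. Section \ref{sec_generic} introduces the generic algebras and proves the congruence on which everything rests, Lemma \ref{lem_weights}: the rank of a twisted bundle, divided by $2^n$, has the same parity as a first or second Chern class. Section \ref{sec_pid} explains the passage to principal ideal domains.

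Section \ref{sec_det} uses first Chern classes to prove Theorems \ref{thm_A} and \ref{thm_B}\ref{B1}. Section \ref{sec_parity} uses second Chern classes, evaluated on $\PP^1\times\PP^1$, to prove Theorems \ref{thm_B}\ref{B2} and \ref{thm_C}. Section \ref{sec_examples} treats algebras of smaller index and proves Corollary \ref{cor_D}.
}

\section{Preliminaries}\label{sec_prelim}
We fix a field $k$. A \emph{variety} is a geometrically integral separated $k$--scheme of finite type. An open subset of a variety is \emph{big} if its complement has codimension at least $2$.

\subsection{Algebras and Involutions}
Two Azumaya algebras are called \emph{equivalent} if they are Brauer equivalent. The \emph{index} of an Azumaya algebra over a connected scheme is the greatest common divisor of the degrees of all equivalent algebras. We use freely that the Brauer group of a regular integral scheme injects into that of its function field, and that a purely transcendental field extension does not change the index.

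All involutions are of the first kind, with the conventions of \cite{CF,GNR}. Thus an involution is \emph{orthogonal}, respectively \emph{symplectic}, if it is \'etale-locally adjoint to a symmetric, respectively alternating, regular bilinear form. A \emph{quadratic pair} $(\sigma,f)$ consists of an orthogonal involution and a linear form on the sheaf of symmetric elements such that $f(a+\sigma(a))=\Trd(a)$. A quadratic form is \emph{regular} if its polar form is.

\begin{lem}\label{lem_forms}
Let $\cE$ be a vector bundle of positive rank on a scheme and let $\sigma$ be an anti-automorphism of $\cEnd(\cE)$. Then $\sigma$ is adjoint to a canonical regular bilinear form $b\colon\cE\times\cE\to\cL$ with values in a line bundle. If $\sigma$ is a symplectic involution, then $b$ is alternating. If $(\sigma,f)$ is a quadratic pair, then $b$ is the polar form of a canonical quadratic form $q\colon \cE\to\cL$.
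\end{lem}
\begin{proof}
Through $\sigma$, the dual $\cE^\vee$ becomes a left $\cEnd(\cE)$--module. By Morita theory $\cL=\cHom_{\cEnd(\cE)}(\cE^\vee,\cE)$ is a line bundle and the evaluation $\cE^\vee\otimes\cL\to\cE$ is an isomorphism. Its inverse defines $b$. Being alternating is a local condition. Where $\cL$ is trivial, \cite[3.4(ii)]{GNR} shows that $q(x)=f\big(x\,b(x,-)\big)$ is a quadratic form with polar form $b$. This expression is linear in $b$, so the local forms glue to an $\cL$--valued one.
\end{proof}

\subsection{Admissible Morphisms}\label{admissible}
We call a morphism $T\to S$ of smooth varieties \emph{admissible} if it is a finite composition of big open immersions and of torsors under vector bundles. Such torsors are Zariski-locally trivial. The following facts are clear for each of the two kinds of factor, and hence hold for every admissible morphism.
\begin{enumerate}[label={\rm(\roman*)}]
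\item\label{adm1} Pullback is bijective on global units and on Picard groups.
\item\label{adm2} The extension $k(T)/k(S)$ is purely transcendental. The scheme-theoretic preimage of a prime divisor $H\subset S$ is a prime divisor, whose function field is purely transcendental over $k(H)$.
\item\label{adm3} The base change along a smooth morphism of varieties is admissible.
\end{enumerate}

\section{Generic Azumaya Algebras}\label{sec_generic}
In this section $G$ is a smooth affine $k$--group with reductive identity component, and $C\subset G$ is a central subgroup scheme which is either $\bmu_2$ or trivial. We put $\oG=G/C$ and write $X^*(G)$ for the character group of $G$. A $G$--module, or a $G$--equivariant sheaf on a $\oG$--scheme, is called \emph{odd} if $C$ acts on it through the inclusion $C\subset\GG_m$. Modules are finite dimensional, and a \emph{virtual} odd module is a formal difference of odd modules.

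\begin{defn}[Models]
A \emph{model} for $G$ is a $\oG$--torsor $\pi\colon Y\to S$ of smooth varieties such that $Y\to\Spec k$ is a finite composition of $\oG$--equivariant big open immersions and of equivariant torsors under $\oG$--equivariant vector bundles.
\end{defn}
If $T\to S$ is admissible, then $Y_T=Y\times_ST\to T$ is again a model.

\begin{example}\label{ex_models}
Choose a closed embedding $\oG\subset\GL(W_0)$ and an integer $s\geq\dim W_0+2$. Put $W=\Hom(k^s,W_0)$ and
\[
U=\{a\in W\mid a\text{ is surjective}\},\qquad
U'=\{(a,b)\in W\times\Hom(W_0,k^s)\mid ab=1\}.
\]
The complement of $U$ in $W$ has codimension at least $3$, and $U'\to U$ is an equivariant torsor under the vector bundle with fibres $\Hom(W_0,\ker a)$. Both $U$ and $U'$ are $\GL(W_0)$--torsors, the first over a Grassmannian and the second over an affine variety of idempotent matrices. The quotient $\GL(W_0)/\oG$ is affine \cite{Ri}. Hence $U\to U/\oG$ is a model with quasi-projective base, and $U'\to U'/\oG$ is a model with affine base.
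\end{example}

\begin{lem}\label{lem_K}
Let $Y\to S$ be a model.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{K1} We have $\Pic^G(Y)=X^*(G)$ and $\Pic(S)=X^*(\oG)$.
\item\label{K2} An odd vector bundle on a non-empty $G$--stable open subset of $Y$ extends to an odd vector bundle on a big $G$--stable open subset.
\item\label{K3} The class in $K_0^G(Y)$ of an odd vector bundle is the pullback of a virtual odd module.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{K1}: By \ref{admissible}\ref{adm1} we have $\Pic(Y)=0$ and $\cO(Y)^\times=k^\times$, and in the same way $\cO(G\times Y)^\times=\cO(G)^\times$. So the $G$--linearizations of $\cO_Y$ are the characters of $G$. The same holds for $\oG$, and $\Pic(S)=\Pic^{\oG}(Y)$.

\noindent\ref{K2}: Since $C$ is diagonalizable and acts trivially on $Y$, the odd equivariant sheaves form a direct factor of the category of equivariant sheaves. Extend the bundle to an equivariant coherent sheaf on $Y$, see \cite[\S2]{Th}, take the odd part, and divide by the torsion. The result is locally free on a big stable open subset.

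\noindent\ref{K3}: On Grothendieck groups of equivariant coherent sheaves, restriction to a stable open subset is surjective and pullback to an equivariant torsor under a vector bundle is bijective \cite[2.7, 4.1]{Th}. On the smooth quasi-affine variety $Y$, coherent sheaves and vector bundles give the same group \cite[5.7]{Th}. All these maps respect the odd parts.
\end{proof}

\subsection{Twisted Bundles}
Let $\pi\colon Y\to S$ be any $\oG$--torsor. If $\cE$ is an odd vector bundle of positive rank on $Y$, then $C$ acts trivially on $\cEnd(\cE)$, which therefore descends to an Azumaya algebra $\cA(\cE)$ over $S$. For an odd module $V$ we abbreviate $\cA(V)=\cA(V\otimes\cO_Y)$. The tensor product of two odd bundles descends to $S$, and the dual of an odd bundle is odd. Hence all the algebras $\cA(\cE)$ lie in a single Brauer class, and this class is killed by $2$.

\begin{lem}\label{lem_twisted}
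Let $V\neq0$ be an odd module. Every Azumaya algebra $\cB$ over $S$ equivalent to $\cA(V)$ is of the form $\cA(\cE)$. Given an anti-automorphism of $\cB$, or a quadratic pair on $\cB$, the forms on $\cE$ provided by Lemma \ref{lem_forms} are $G$--equivariant and $\cL$ descends to $S$.
\end{lem}
\begin{proof}
Write $\cB\otimes\cA(V)\op\cong\cEnd(\cM)$ for a vector bundle $\cM$ on $S$. Then $\pi^*\cM$ is a $\oG$--equivariant $(\pi^*\cB,\End(V))$--bimodule, so $\cE=\pi^*\cM\otimes_{\End(V)}V$ is odd. By Morita theory, $\pi^*\cB\to\cEnd(\cE)$ is an equivariant isomorphism. The forms are equivariant because they are canonical. Since $\cE\cong\cE^\vee\otimes\cL$, the group $C$ acts trivially on $\cL$.
\end{proof}

\subsection{Three Groups}\label{groups}
Let $N=2^n\geq2$. Let $G$ be $\GL_N$, or $\Symp_N$, or, if $\charac k\neq2$, the orthogonal group $\Orth_N$ of $x_1^2+\dots+x_N^2$. Let $C=\bmu_2$ be the group of scalars and let $V=k^N$, an odd module. The algebra $\cA(V)$ has a symplectic involution if $G=\Symp_N$ and an orthogonal involution if $G=\Orth_N$. In every case the hyperbolic forms equip $\cA(V\oplus V^\vee)$, which has degree $2N$, with a symplectic involution and a quadratic pair.

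By the \emph{weights} of a $G$--module $\rho$ we mean its weights for the subgroup of diagonal matrices. They are vectors $\mu$ in $\ZZ^N$ for $\GL_N$, in $\{0,1\}^N$ for $\Orth_N$, and in $\ZZ^{N/2}$ for $\Symp_N$. The module is odd exactly when each weight has odd coordinate sum. Summing over the weights with multiplicity, we define
\[
e(\rho)=\sum_\mu\mu_1\quad\text{for }\GL_N\text{ and }\Orth_N,\qquad
e(\rho)=\frac12\sum_\mu\mu_1^2\quad\text{for }\Symp_N,
\]
and we extend $e$ additively to virtual modules. The groups $X^*(\GL_N)\cong\ZZ$ and $X^*(\Orth_N)\cong\ZZ/2\ZZ$ are generated by the determinant $\delta$. Evaluation on matrices $\mathrm{diag}(t,1,\dots,1)$ shows that in these two cases
\begin{equation}\label{eq_det}
\det\rho=\delta^{e(\rho)}.
\end{equation}

\begin{lem}\label{lem_weights}
For every virtual odd module $\rho$ of a group in \ref{groups}, $N$ divides $\dim\rho$ and
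\[
e(\rho)\equiv\frac{\dim\rho}{N}\pmod 2.
\]
\end{lem}
\begin{proof}
The weights of a module, with their multiplicities, are invariant under permutations of the coordinates, and for $\Symp_N$ also under sign changes. It is therefore enough to treat the orbit $\Omega$ of a single weight $\lambda$ with odd coordinate sum. Its contribution $e(\Omega)$ is an integer; for $\Symp_N$ this follows by pairing $\mu$ with $-\mu$. Since all coordinates play the same role,
\[
N\,e(\Omega)=|\Omega|\sum_i\lambda_i\quad\text{for }\GL_N\text{ and }\Orth_N,\qquad
N\,e(\Omega)=|\Omega|\sum_i\lambda_i^2\quad\text{for }\Symp_N.
\]
In both formulas the last factor is odd. As $N$ is a power of $2$, it divides $|\Omega|$, and $e(\Omega)$ is an odd multiple of $|\Omega|/N$.
\end{proof}

\begin{cor}\label{cor_index}
Let $Y\to S$ be a model for any group $G$ as at the start of this section, and let $V\neq 0$ be an odd module. If an integer $M$ divides the dimension of every odd module, then $M$ divides the index of $\cA(V)$ over $k(S)$. In particular, in the situation of \ref{groups}, this index is $N$ and the period is $2$.
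\end{cor}
\begin{proof}
A central simple $k(S)$--algebra equivalent to $\cA(V)$ spreads out to an open subset of $S$, where it has the form $\cA(\cE)$ by Lemma \ref{lem_twisted}. By Lemma \ref{lem_K}\ref{K2} we may assume that this subset is big, so that it is the base of a model. Then $\rank\cE$ is the dimension of a virtual odd module by Lemma \ref{lem_K}\ref{K3}.
\end{proof}

\section{Reduction to Principal Ideal Domains}\label{sec_pid}
We will remove all closed subsets of codimension at least $2$ from an affine variety, restoring affineness after each removal by passing to a torsor under a vector bundle.

\begin{prop}\label{prop_pid}
Let $S$ be a smooth affine variety and let $S^\circ\subseteq S$ be a non-empty affine open subset with $\Pic(S^\circ)=0$. There is a filtered inverse system of affine varieties $T$, admissible over $S$ and with admissible transition maps, such that
\[
R=\varinjlim k[T^\circ],\qquad\text{where } T^\circ=T\times_SS^\circ,
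\]
is a principal ideal domain. Extension from $k(S)$ to the fraction field of $R$ does not change the index of any central simple algebra.
\end{prop}
\begin{proof}
Let $T$ be a smooth affine variety, and let $a_1,\dots,a_r\in k[T]$ be functions whose common zero locus $D$ has big complement. Then
\begin{equation}\label{eq_adjoin}
\Spec k[T][x_1,\dots,x_r]/(a_1x_1+\dots+a_rx_r-1)
\end{equation}
is a torsor over $T\setminus D$ under the kernel of $(a_i)\colon\cO^r\to\cO$. So it is affine and admissible over $T$.

Suppose we are given a filtered system of affine varieties, admissible over $S$ and with admissible transition maps. We enlarge it as follows. For each member and each sequence $(a_i)$ on it as above, reserve a separate set of variables $x_i$. The new members are obtained from an old member $T$ by carrying out \eqref{eq_adjoin} for finitely many sequences, each defined on a member to which $T$ maps. By \ref{admissible}\ref{adm3} this is a filtered system of the same kind, and it contains the old one. We start from the system $\{S\}$, repeat the enlargement countably often, and take the union. In the resulting system, every big open subset of a member contains the image of some later member.

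By \ref{admissible}\ref{adm1}, each $k[T^\circ]$ is regular with trivial Picard group, hence factorial. By \ref{admissible}\ref{adm2}, the transition maps send prime elements to prime elements. Therefore $R$ is factorial. Let $a,b\in R$ be non-zero. In some $k[T^\circ]$ we may write $a=ca'$ and $b=cb'$ with $a',b'$ coprime. The closure in $T$ of the common zero locus of $a'$ and $b'$ has big complement, so a later member avoids it. Thus $a'R+b'R=R$ and $aR+bR=cR$. A factorial domain in which all finitely generated ideals are principal is a principal ideal domain. The last claim follows from \ref{admissible}\ref{adm2}.
\end{proof}

An Azumaya algebra over $R$, together with an anti-automorphism and a Brauer equivalence, is given by finitely many data. Hence it is already defined over some $T^\circ$. First Chern classes are insensitive to admissible morphisms, but second Chern classes are not. For this reason we need the following descent statement.

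\begin{defn}
Let $\cA$ be an Azumaya algebra of period dividing $2$ over a smooth variety $S$. An integer $r\geq 1$ is a \emph{quadratic degree} of $\cA$ if, over some big open subset of $S$, the algebra $\cA$ is equivalent to an algebra of degree $r$ with a quadratic pair.
\end{defn}
A quadratic degree clearly remains one after pullback along a smooth morphism.

\begin{prop}\label{prop_descent}
Assume $\charac k\neq2$ and $\dim S\geq2$. If $T\to S$ is admissible, then every quadratic degree of $\cA_T$ is a quadratic degree of $\cA$.
\end{prop}
\begin{proof}
Call a central simple algebra with orthogonal involution \emph{unramified} at a discrete valuation ring of its centre if it extends to an Azumaya algebra with involution over that ring. It extends to a big open subset of a smooth variety if and only if it is unramified at all points of codimension one. Indeed, it extends to some dense open subset, and one glues in the given extensions near the finitely many missing points of codimension one.
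\smallskip

\noindent\emph{Step 1.} Let $O$ be a discrete valuation ring with fraction field $K$, uniformizer $\varpi$ and infinite residue field. Suppose that $(B,\sigma)$ is defined over $K$ and becomes unramified at $O[t_1,\dots,t_d]_{(\varpi)}$. Then it is unramified at $O$. To see this, choose $g\in O[t_1,\dots,t_d]$, not divisible by $\varpi$, such that the extension is defined over $O[t_1,\dots,t_d,g^{-1}]$ and its identification with $(B,\sigma)$ is defined over $K[t_1,\dots,t_d,g^{-1}]$. Then evaluate at a point of $O^d$ where $g$ is a unit.
\smallskip

\noindent\emph{Step 2.} Let $K$ be an infinite field of characteristic not $2$ and let $D$ be a central division $K$--algebra of period dividing $2$. Let $(B,\sigma)$ be defined over $K(t_1,\dots,t_d)$, equivalent to $D$, and unramified at all points of codimension one of $\bbA^d_K$. We claim that $(B,\sigma)$ is extended from $K$.

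By induction and Step 1 it suffices to treat $d=1$. Then $(B,\sigma)$ extends to $K[t]$, and we keep the same notation for the extension. Choose an orthogonal involution $\theta$ of $D$. We have $B\otimes D\op\cong\End_{K[t]}(M)$, and since $\Pic K[t]=0$, the involution $\sigma\otimes\theta$ is adjoint to a regular symmetric form on $M$. This form is $\Trd\circ h$ for a regular hermitian form $h$ on $M$ over $(D[t],\theta)$, and $\sigma$ is adjoint to $h$. By Karoubi's theorem \cite{Oj}, the Witt group of a ring with involution containing $\frac12$ does not change on adjoining a variable. So $h$ is Witt equivalent to its value at $t=0$. The two forms have the same rank, so over $K(t)$ they are isometric by Witt cancellation. This proves the claim.
\smallskip

\noindent\emph{Step 3.} For a big open immersion the proposition is trivial, so let $T\to S$ be a torsor under a vector bundle of rank $d$. Let $(B,\sigma)$ over $k(T)$ be equivalent to $\cA$ and unramified in codimension one on $T$. The generic fibre of $T\to S$ is an affine space, so by Step 2, $(B,\sigma)$ is extended from some $(B_0,\sigma_0)$ over $k(S)$. Here $B_0$ is equivalent to $\cA$, because $k(T)/k(S)$ is purely transcendental. If $x\in S$ has codimension one, then $k(x)$ is infinite and $T$ is an affine space over $\cO_{S,x}$. By Step 1, $(B_0,\sigma_0)$ is unramified at $x$.
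\end{proof}

\section{Obstructions to Involutions}\label{sec_det}
In this section $N=2^n\geq4$, the group $G$ is $\GL_N$ or $\Orth_N$ as in \ref{groups}, and $\cA=\cA(V)$. Since $N$ is even, the determinant $\delta$ is a character of $\oG$. Choose a model $Y_0\to S_0$ with $S_0$ affine, and let $\oG$ act on $\bbA^1$ through $\delta$. We obtain a model
\[
Y=Y_0\times\bbA^1\longrightarrow S=Y/\oG,
\]
in which $S$ is the total space of a line bundle over $S_0$. Let $S^\circ$ be the complement of the zero section. It is affine. The class of the zero section is $\delta^{\pm1}$, so $\Pic(S^\circ)=0$ by Lemma \ref{lem_K}\ref{K1}.

Removing the zero section kills the Picard group, but $\cA$ has full index along this divisor. The next proof shows that for this reason a determinant can still be read off modulo $N$.

\begin{prop}\label{prop_det}
Let $T\to S$ be admissible and let $\cB$ be an Azumaya algebra over $T^\circ=T\times_SS^\circ$ equivalent to $\cA$. Assume either that $G=\GL_N$ and $\cB\cong\cB\op$, or that $G=\Orth_N$ and $\cB$ has a symplectic involution. Then $2N$ divides $\deg\cB$.
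\end{prop}
\begin{proof}
Put $r=\deg\cB$. By Lemma \ref{lem_twisted} and because $\Pic(T^\circ)=0$, we have $\cB=\cA(\cE)$ for an odd bundle $\cE$ of rank $r$ over $Y_{T^\circ}$ with an equivariant isomorphism $\varphi\colon\cE\to\cE^\vee$. For $G=\Orth_N$ the map $\varphi$ is alternating. After replacing $T$ by a big open subset, we may assume by Lemma \ref{lem_K}\ref{K2} that $\cE$ is an odd bundle on all of $Y_T$. By Lemma \ref{lem_K}\ref{K3}, Lemma \ref{lem_weights} and \eqref{eq_det}, $N$ divides $r$ and
\begin{equation}\label{eq_congruence}
\det\cE=\delta^{e}\ \text{ in }\Pic^G(Y_T),\qquad\text{with}\quad e\equiv r/N\pmod 2 .
\end{equation}
We must show that $e$ is even.

Let $H=T\setminus T^\circ$. By \ref{admissible}\ref{adm2} it is a prime divisor and $k(H)$ is purely transcendental over $k(S_0)$. So $\cA$ has index $N$ over $k(H)$ by Corollary \ref{cor_index}. We also write $H$ for the preimage in $Y_T$, so that $\cO(H)=\delta^{\pm1}$. For $m$ large, $\varphi$ extends to an injective map
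\[
\varphi\colon\cE\longrightarrow\cE^\vee\otimes\cO(mH),
\]
whose cokernel $\cT$ is odd and supported on $H$.

Localize $T$ at the generic point of $H$ and let $\varpi$ be a uniformizer there. Each quotient $\varpi^i\cT/\varpi^{i+1}\cT$ is an odd coherent sheaf on a $\oG$--torsor over $k(H)$, and hence is locally free of constant rank. If non-zero, this rank is the degree of a central simple $k(H)$--algebra equivalent to $\cA$. So it is divisible by $N$. Since $Y_T\to T$ is smooth, $\varpi$ is also a uniformizer at the generic points of $H\subset Y_T$. The length $\ell$ of $\cT$ at each of these points is thus the sum of the above ranks, and $N$ divides $\ell$. This length is the order of vanishing of $\det\varphi$. Consequently
\[
(\det\cE)^{-2}\otimes\cO(rmH)\cong\cO(\ell H)
\]
as equivariant line bundles.

If $G=\GL_N$, then $\delta$ has infinite order and we get $2e=\pm(rm-\ell)$. The right hand side is divisible by $N\geq4$, so $e$ is even.

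If $G=\Orth_N$, the Pfaffian of $\varphi$ is an invariant section of $(\det\cE)^{-1}\otimes\cO(\frac{rm}{2}H)$ whose square is $\det\varphi$. It vanishes to order $\ell/2$ along $H$ and nowhere else, so $\delta^e=\delta^{(rm-\ell)/2}$. The last exponent is divisible by the even number $N/2$, and $\delta$ has order $2$. Again $e$ is even.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_A} and \ref{thm_B}\ref{B1}]
Take $G=\GL_N$, respectively $G=\Orth_N$. Let $R$ be the ring which Proposition \ref{prop_pid} attaches to $S^\circ\subset S$, and let $A$ be the pullback of $\cA$ to $R$. By Corollary \ref{cor_index} and Proposition \ref{prop_pid}, $A$ has index $N$ and period $2$. For $G=\Orth_N$ it has an orthogonal involution. An equivalent algebra with an anti-automorphism, respectively a symplectic involution, is defined over some $T^\circ$, and Proposition \ref{prop_det} applies.
\end{proof}

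\begin{remark}
Let $K$ be the fraction field of the ring $R$ in Theorem \ref{thm_A} and let $D=A\otimes_RK$. For odd $j$, the algebra $\mathrm M_j(D)$ has involutions by Albert's theorem, and its maximal $R$--orders are Azumaya algebras equivalent to $A$. None of these orders is stable under any involution of the first kind.
\end{remark}

\section{Obstructions to Quadratic Pairs}\label{sec_parity}
The following parity statement holds in every characteristic. In characteristic $2$ it is false for alternating forms, as the bundle $\cN(-1)$ in \ref{surface} shows.

\begin{lem}\label{lem_parity}
Let $Z$ be a smooth projective surface and let $\cF$ be a vector bundle on $Z$ with a regular quadratic form $q\colon\cF\to\omega_Z$. Then $\chi(\cF)$ is even.
\end{lem}
\begin{proof}
The polar form $b$ identifies $\cF$ with $\cF^\vee\otimes\omega_Z$. By Serre duality, $h^0(\cF)=h^2(\cF)$ and the pairing
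\[
H^1(Z,\cF)\times H^1(Z,\cF)\to H^2(Z,\omega_Z)\cong k
\]
induced by $b$ is perfect. It suffices to show that this pairing is alternating. Let $(x_{ij})$ be a \v Cech $1$--cocycle for an affine open cover, so that $x_{il}=x_{ij}+x_{jl}$. The pairing of its class with itself is represented by
\[
b(x_{ij},x_{jl})=q(x_{il})-q(x_{ij})-q(x_{jl}),
\]
which is the coboundary of the cochain $(-q(x_{ij}))$.
\end{proof}

\subsection{A Test Surface}\label{surface}
From now on $Z=\PP^1\times\PP^1$. We write $\cF(c)=\cF\otimes\cO(c,c)$, so that $\omega_Z=\cO(-2)$. Let $L=\{0\}\times\PP^1$. The bundle $\cO(L)\oplus\cO$ is trivial on $L$, so it surjects onto the line bundle $\cO_L(1)$ of degree one on $L$. Define $\cN$ by
\[
0\to\cN\to\cO(L)\oplus\cO\to\cO_L(1)\to0 .
\]
Then $\cN$ is a vector bundle of rank $2$ with trivial determinant, and the sequence gives
\begin{equation}\label{eq_N}
\chi(\cN(-1))=0+0-1=-1 .
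\end{equation}
For a class $\cF\in K_0(Z)$ with $c_1(\cF)=0$, the Riemann--Roch theorem reads
\[
\chi(\cF(c))=(c+1)^2\rank\cF+\ch_2(\cF).
\]
In particular $\ch_2(\cN)=-1$.

Embed $\SL_2$ in $\Symp_N$ as the group of the first hyperbolic plane. Every $\Symp_N$--module $\rho$ then defines a vector bundle $\rho_Z$, associated with the $\SL_2$--torsor of $\cN$. If $\pm t$ are the Chern roots of $\cN$, those of $\rho_Z$ are the $\mu_1t$, where $\mu$ runs over the weights of $\rho$. Hence $c_1(\rho_Z)=0$ and $\ch_2(\rho_Z)=e(\rho)\ch_2(\cN)=-e(\rho)$. For a virtual odd module $\rho$ the dimension is even, so Lemma \ref{lem_weights} yields
\begin{equation}\label{eq_chi}
\chi(\rho_Z(c))\equiv e(\rho)\equiv\frac{\dim\rho}{N}\pmod2\qquad\text{for all }c\in\ZZ .
\end{equation}

\subsection{A Model Receiving the Test Surface}\label{big_model}
Let $N=2^n\geq2$ and $\Gamma=\Symp_N\times\GG_m$, with $C=\bmu_2\subset\Symp_N$ and $\overline\Gamma=\Gamma/C$. The projection $\tau\colon\Gamma\to\GG_m$ generates $X^*(\Gamma)$. Choose a closed embedding $\Symp_N/\bmu_2\subset\GL(W_1)$ and put $W_0=(W_1\oplus k)\otimes\tau$, so that $\overline\Gamma\subset\GL(W_0)$. Let $U\subset W$ be as in Example \ref{ex_models} and put $X=U/\overline\Gamma$. On this smooth quasi-projective variety, $\cA(V)$ has a symplectic involution. It has index $N$ by Lemma \ref{lem_weights} and Corollary \ref{cor_index}.

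\begin{prop}\label{prop_parity}
In any characteristic, every quadratic degree of $\cA(V)$ over $X$ is divisible by $2N$.
\end{prop}
\begin{proof}
We may assume that $k$ is algebraically closed. Let $r$ be a quadratic degree. By Lemmas \ref{lem_twisted} and \ref{lem_K}\ref{K1}, there is an odd bundle $\cE$ of rank $r$ on a big $\Gamma$--stable open subset $U_1\subseteq U$, with an equivariant regular quadratic form
\[
q\colon\cE\to\cO\otimes\tau^j
\]
for some $j\in\ZZ$. The direct image of $\cE$ on $U$ is an odd reflexive sheaf. As $U$ is smooth, this sheaf is locally free outside a stable closed subset of codimension at least $3$. By normality $q$ extends over the locally free locus, and it stays regular there since its discriminant has no zeros in codimension one. We may therefore assume that $W\setminus U_1$ has codimension at least $3$ in $W$. By Lemma \ref{lem_K}\ref{K3},
\begin{equation}\label{eq_class}
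[\cE]=\sum_a\rho_a\otimes\tau^a\quad\text{in }K_0^\Gamma(U_1),
\end{equation}
where the $\rho_a$ are virtual odd $\Symp_N$--modules with $\sum_a\dim\rho_a=r$.

For an even integer $d$, let $Q\to Z$ be the $(\SL_2\times\GG_m)$--torsor defined by $\cN$ and $\cO(d)$, so that the line bundle associated with $\tau$ is $\cO(d)$. Since $\GG_m$ acts on $W$ with weight one, we can take $d$ so large that the associated vector bundle $W_Z$ is globally generated. The evaluation map
\[
Z\times H^0(Z,W_Z)\longrightarrow W_Z
\]
to the total space is then smooth. The set $W\setminus U_1$ defines a closed subset of $W_Z$ of codimension at least $3$. Its preimage has codimension at least $3>\dim Z$, and so does not dominate $H^0(Z,W_Z)$. Thus a general section of $W_Z$ corresponds to an $(\SL_2\times\GG_m)$--equivariant morphism $Q\to U_1$.

Pulling back along this morphism and descending to $Z$, we get a bundle $\cE_Z$ with a regular quadratic form with values in $\cO(jd)$. Then $\cF=\cE_Z(-\frac{jd}2-1)$ has a regular quadratic form with values in $\omega_Z$. By Lemma \ref{lem_parity}, \eqref{eq_class} and \eqref{eq_chi},
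\[
0\equiv\chi(\cF)=\sum_a\chi\Big((\rho_a)_Z\big(ad-\tfrac{jd}2-1\big)\Big)\equiv\frac rN\pmod2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_C}]
Take the algebra $\cA(V)$ over the variety $X$ of \ref{big_model} and apply Proposition \ref{prop_parity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}\ref{B2}]
Let $Y\to S$ be a model for $G=\Symp_N$ with $S$ affine, as in Example \ref{ex_models}. Then $\Pic(S)=X^*(\oG)=0$. Let $R$ be the ring given by Proposition \ref{prop_pid} for $S^\circ=S$, and let $A$ be the pullback of $\cA(V)$ to $R$. It has a symplectic involution, and its index is $N$ by Corollary \ref{cor_index} and Proposition \ref{prop_pid}.

Suppose that $A$ is equivalent to an algebra of degree $r$ with an orthogonal involution. This algebra is defined over some $T$ admissible over $S$. By Proposition \ref{prop_descent}, $r$ is a quadratic degree of $\cA(V)$ over $S$. Let $\overline\Gamma=\oG\times\GG_m$ act on $Y$ through $\oG$ and consider the projections
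\[
S\longleftarrow (Y\times U)/\overline\Gamma\longrightarrow X .
\]
The algebras $\cA(V)$ over $S$ and over $X$ have the same pullback to the middle. The left map is smooth, so $r$ is a quadratic degree there. The right map is the twist of $Y\to\Spec k$ by the torsor $U\to X$, so it is admissible by the definition of a model. By Proposition \ref{prop_descent} again, $r$ is a quadratic degree over $X$. Proposition \ref{prop_parity} shows that $2N$ divides $r$.
\end{proof}

\section{Examples of Arbitrary Index}\label{sec_examples}
We begin with neutral algebras. The variety of rank one idempotents in $\mathrm M_2$ is affine, and taking the image makes it a torsor under a line bundle over $\PP^1$. Let $p\colon Z'\to Z$ be the product of two copies of this torsor.

\begin{lem}\label{lem_neutral}
Let $N\geq2$ be any even integer and let $\cE=\cN\oplus\cO^{N-2}$ on $Z=\PP^1\times\PP^1$.
\begin{enumerate}[label={\rm(\roman*)}]
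\item\label{n1} The algebra $\cEnd(\cE)$ has a symplectic involution but no quadratic pair.
\item\label{n2} If $\charac k\neq2$, the same holds for $\cEnd(p^*\cE)$ over the affine variety $Z'$.
\end{enumerate}
\end{lem}
\begin{proof}
The bundle $\cE$ is symplectic because $\det\cN$ is trivial. By Lemma \ref{lem_forms}, a quadratic pair gives a regular quadratic form with values in a line bundle $\cL$. Taking determinants, we see that $\cL^N$ is trivial. Since $\Pic(Z)=\Pic(Z')$ is torsion free, $\cL$ is trivial.

\noindent\ref{n1}: The bundle $\cE(-1)$ would carry a regular quadratic form with values in $\omega_Z$. But $\chi(\cE(-1))=-1$ by \eqref{eq_N}, contradicting Lemma \ref{lem_parity}.

\noindent\ref{n2}: Pullback along a torsor under a vector bundle over a smooth variety is bijective on $K_0$ and, when $2$ is invertible, on Witt groups \cite{Gi}. So $p^*\cE$ would be Witt equivalent to $p^*\cF$ for a regular quadratic space $\cF$ on $Z$. A metabolic space with Lagrangian $\cM$ has class $[\cM]+[\cM^\vee]$. Hence $[\cE]=[\cF]+x+x^\vee$ for some $x\in K_0(Z)$. Serre duality gives $\chi(x^\vee(-1))=\chi(x(-1))$, and $\chi(\cF(-1))$ is even by Lemma \ref{lem_parity}. This again contradicts \eqref{eq_N}.
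\end{proof}

In characteristic $2$, part \ref{n1} gives a symplectic involution with non-zero weak obstruction in every even degree.

\begin{proof}[Proof of Corollary \ref{cor_D}]
The algebras of Theorems \ref{thm_A} and \ref{thm_B} are pulled back from smooth affine $k$--varieties, over which they have the same degree, index and period, and the asserted involutions. The divisibility statements hold over these varieties, as one sees by base change to $R$. This proves \ref{ca}, as well as \ref{cb} and \ref{cc} for $m=n$.

Let $m<n$ and put $M=2^m$ and $N=2^n$. Write $G_j=\Symp_j$ in case \ref{cb} and $G_j=\Orth_j$ in case \ref{cc}. If $m=0$, let $G=G_N$ with $C$ trivial. If $m\geq1$, let
\[
G=G_M\times G_{N-M}\subset G_N,
\]
with $C=\bmu_2$ the scalars of $G_N$. Let $V=k^N$ and consider the algebra $\cA(V)$ over the affine variety $S=U'/\oG$ of Example \ref{ex_models}. It has degree $N$, and it carries a symplectic involution in case \ref{cb} and an orthogonal one in case \ref{cc}.

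We check that its index is $M$. For $m=0$ it is neutral. For $m\geq1$ it is equivalent to $\cA(k^M)$. Moreover $M$ divides $N-M$, so $G$ contains a diagonally embedded copy of $G_M$ which contains $C$. By Lemma \ref{lem_weights}, $M$ divides the dimension of every odd $G$--module, and Corollary \ref{cor_index} applies.

In case \ref{cc}, suppose that $\cA(V)$ has a symplectic involution. By Lemma \ref{lem_twisted}, $V\otimes\cO$ has an equivariant regular alternating form with values in some $\cL\in\Pic^G(U')=X^*(G)$. Its Pfaffian shows that $\det V=\cL^{N/2}$ in $X^*(G)$. This group is killed by $2$ and $N/2$ is even, so $\det V$ is trivial. This is false, because $G$ contains a reflection.

In case \ref{cb}, the group $G$ contains the subgroup $\SL_2$ of \ref{surface}. Let $Q'\to Z'$ be the $\SL_2$--torsor of $p^*\cN$. Since $Z'$ is affine, the vector bundle associated with $Q'$ and $W_0$ is a direct summand of $\cO^s$ for all large $s$. We use such an $s$ in Example \ref{ex_models}. The projection onto this summand and its inclusion define an $\SL_2$--equivariant morphism $Q'\to U'$, and hence a morphism $Z'\to S$. It pulls $\cA(V)$ back to $\cEnd(p^*\cN\oplus\cO^{N-2})$. By Lemma \ref{lem_neutral}\ref{n2}, $\cA(V)$ has no orthogonal involution.
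\end{proof}

\end{document}
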